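\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Burst nucleation and size focusing in the Becker--D\"oring equations with a monomer source: a proof of the LaMer mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Becker--D\"oring equations with their classical, fixed coefficients and a source of monomers. For a weak source, we justify a quasi steady state approximation of the subcritical clusters. It leads to a transport equation of Lifshitz--Slyozov type whose boundary flux is the rate of classical nucleation theory, and to a nucleation burst with a universal profile. For a source of any strength that makes the mass grow like $t^m$, we find an interval of exponents $m$, with sharp endpoints, in which nucleation and Ostwald ripening both stop and every solution becomes monodisperse. In this interval we control the weak source limit for all times and compute the final number of clusters. For diffusion-limited growth in three dimensions and a constant source $S\to0$, this number is asymptotic to an explicit multiple of $(S\log(1/S))^{3/2}$.
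\end{abstract}

\section{Introduction}

This paper concerns the way in which a first order phase transition selects the number and the size of the clusters that it produces. We start from the Becker--D\"oring (BD) model \cite{BD}, in which clusters gain or lose one particle at a time. Let $c_i(t)$ be the concentration of clusters of $i$ particles. If monomers are supplied at a rate $S(t)>0$, then
\begin{equation}\label{BD}
 \dot c_1=S-J_1-\sum_{i\ge1}J_i,\qquad \dot c_i=J_{i-1}-J_i\quad(i\ge2),\qquad J_i=a_ic_1c_i-b_{i+1}c_{i+1}.
\end{equation}
We use the classical coefficients \cite{Pen89,Nie03,NPSV}
\begin{equation}\label{coef}
 a_i=i^\alpha,\qquad b_i=a_iz_i,\qquad z_i=1+qi^{-\gamma},\qquad 0<\alpha,\gamma<1,\quad q>0 .
\end{equation}
In three dimensions $\gamma=1/3$, with $\alpha=1/3$ for diffusion-limited growth and $\alpha=2/3$ for interface-limited growth. We write $z=c_1$ and call $u=z-1$ the supersaturation.

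Large clusters are expected to obey a second model, the Lifshitz--Slyozov (LS) equation \cite{LS}
\[
 \partial_tf+\partial_x\big[x^\alpha(u-qx^{-\gamma})f\big]=0,\qquad x>0 .
\]
Limits of this kind without creation of clusters are proved in \cite{CGPV,LM,Nie03}. Nucleation requires a boundary condition at $x=0$. Deschamps, Hingant and Yvinec \cite{DHY} derived one by a quasi steady state approximation of the small clusters. Their result is local in time. In their scaling nucleation is slow because the dimerization rate is taken to be small, and the boundary flux is a rational function of the monomer concentration.

With the coefficients \eqref{coef}, nucleation is slow for another reason. A new cluster must cross a free energy barrier, whose position and height diverge as $u\downarrow0$. In 1950, LaMer and Dinegar \cite{LaMer} used this to explain the formation of particles of uniform size. A slow supply raises the supersaturation until nuclei appear in a short burst. The nuclei then absorb monomers so efficiently that nucleation never resumes, and they grow together.

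There is a large formal literature on this mechanism. Reduced models, which postulate a nucleation rate and a growth law, predict the shape of the burst and the number of nuclei; see \cite{Kuni,Sugimoto,COP,Tka}, and \cite{FN} for closed systems. Niethammer, Pego, Schlichting and Vel\'azquez \cite{NPSV} obtained such a model from \eqref{BD}--\eqref{coef}, with an added removal term, by formal asymptotics. At the LS level, the suppression of Ostwald ripening by a supply of matter is discussed in \cite{Dub,VPR,JJW}. The rigorous results closest to ours are Penrose's construction of metastable states for $S=0$ \cite{Pen89}, the study of models with a source and irreversible reactions \cite{CRW,Loin}, and the long-time analysis of the LS equation with a prescribed nucleation law \cite{CHY}.

Here we prove the whole LaMer scenario for \eqref{BD}--\eqref{coef}, from an undersaturated state up to $t=\infty$. There are three main ingredients. The subcritical part of the nonlinear system contracts in the mass norm (Lemma \ref{lem:qssa}). The free energy, corrected by the moment of order $2-\alpha$, is almost a Lyapunov functional for the open system (Proposition \ref{prop:lyap}). Finally, a Feynman--Kac bound shows that a cluster cannot survive while staying too small (Lemma \ref{lem:FK}).

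\medskip
\noindent\textsc{Illustrating result.} \emph{Let $\alpha=\gamma=1/3$ and let $S>0$ be constant. For every initial datum with a finite second moment there is $N\in(0,2S/q]$ such that, as $t\to\infty$, the mass concentrates on the sizes $(1+o(1))St/N$. If the vessel is initially empty, then
\[
 N\sim\frac{K_{3/2}}{\sqrt\chi}\Big(\frac{15}{2q^2}\,S\log\frac1S\Big)^{3/2}\qquad\text{as }S\to0 .
\]
Here $\chi$ is the second moment of the saturated equilibrium, and $K_{3/2}$ is a universal constant defined in Lemma \ref{lem:v}.}

\medskip
\noindent\emph{Organization of the paper.} Section \ref{sec:prelim} contains the assumptions and basic tools, and Section \ref{sec:results} the three theorems. The a priori estimates are proved in Section \ref{sec:est}. We identify the boundary flux and the burst in Section \ref{sec:boundary}, and treat large times in Section \ref{sec:large}. Section \ref{sec:disc} discusses the scope of the results.

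\medskip
\noindent\emph{Notations.} We put
\[
 M_k=\sum_{i\ge1}i^kc_i,\qquad M=M_1,\qquad w_i=a_ic_i,\qquad U(t)=\int_0^tu,\qquad p=\frac1{1-\alpha}.
\]
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Constants, and the small exponent $\delta>0$, may change from line to line. They do not depend on time or on the parameter $\veps$ introduced below. A quantity is $\Ot(\veps^a)$ if it is $O(\veps^{a-\beta})$ for every $\beta>0$.

\section{Preliminaries and Assumptions}\label{sec:prelim}

\begin{hyp}[The source]\label{H1}
We have $S(t)=\veps R(\veps t)$ with $\veps\in(0,1]$. The function $R$ is continuous and positive on $[0,\infty)$, and $R(T)=m\sigma T^{m-1}(1+O(T^{-\delta}))$ as $T\to\infty$, for some $m,\sigma,\delta>0$.
\end{hyp}

\begin{hyp}[Initial conditions]\label{H2}
The initial datum is non-negative, does not depend on $\veps$, and satisfies $M_2(0)<\infty$.
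\end{hyp}

These two assumptions are always in force, and $T$ always stands for $\veps t$. A solution is a non-negative family of $C^1$ functions satisfying \eqref{BD}, with $M_2$ locally bounded. Solutions exist by the truncation argument of \cite{BCP}, since $\dot M=S$ and $\dot M_2\le S+2MM_2$ for the truncated systems. Our results hold for every solution. We have $c_i(t)>0$ for $t>0$, and summation by parts against a sequence $\psi_i$ is legitimate if $|\psi_{i+1}-\psi_i|\lesssim i^{1-\alpha}$. In particular $\dot M=S$, so that for large $T$
\begin{equation}\label{mass}
 M=\sigma T^m(1+O(T^{-\delta})),\qquad \frac SM=\frac mt(1+O(T^{-\delta})).
\end{equation}
Since $J_i=zw_i-z_{i+1}w_{i+1}$, the system reads
\begin{align}
 \dot z&=S+\sum_{i\ge2}(z_i-z)w_i+z_2w_2-2z^2,\label{zdot}\\
 \dot w_i&=(\Bc w)_i:=a_i\big[z(w_{i-1}-w_i)+z_{i+1}(w_{i+1}-w_i)\big]-k_iw_i,\qquad i\ge2,\label{wdot}
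\end{align}
where $w_1=z$ and $k_i=a_i(z_i-z_{i+1})\sim\gamma q\,i^{-(1-\alpha+\gamma)}$.

The operator $\Bc$ has non-negative off-diagonal coefficients and non-positive row sums. It therefore satisfies the \emph{comparison principle}: a solution that tends to $0$ as $i\to\infty$, locally uniformly in time, stays below any non-negative supersolution that dominates it initially and at $i=1$. To see this, add a small constant to the supersolution and apply the comparison principle on a finite range of sizes. Barriers for the BD equations go back to \cite{BC,Pen89}.

We next recall the stationary states. Let $Q_1=1$ and $Q_{i+1}=a_iQ_i/b_{i+1}$. For some $\beta_0\in(0,1-\gamma)$,
\begin{equation}\label{Q}
 -\log Q_i=\frac{q}{1-\gamma}\,i^{1-\gamma}+O(i^{\beta_0}).
\end{equation}
The equilibria of the closed system are $(Q_i\zeta^i)$ with $0\le\zeta\le1$. Put
\[
 n_s=\sum_iQ_i,\qquad\rho_s=\sum_iiQ_i,\qquad\chi=\sum_ii^2Q_i,\qquad e_i(\zeta)=a_iQ_i\zeta^i,
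\]
so that $z_{i+1}e_{i+1}=\zeta e_i$. For $\zeta>1$, the critical size and the classical nucleation rate \cite{BD,Pen89} are
\[
 I(\zeta)=\Big(\frac q{\zeta-1}\Big)^{1/\gamma},\qquad \Jc(\zeta)=\Big(\sum_{i\ge1}\frac1{\zeta e_i(\zeta)}\Big)^{-1}.
\]
We set $\Jc=0$ on $[0,1]$. We also use the probabilities $\pi_i=\Jc(\zeta)/(\zeta e_i(\zeta))$ and their partial sums $\vphi^\zeta_i=\sum_{j<i}\pi_j$. Both $\Jc(\zeta)$ and $\vphi_i^\zeta$ are non-decreasing in $\zeta$. From $z_{i+1}\pi_i=\zeta\pi_{i+1}$ we get
\begin{equation}\label{commit}
 \frac d{dt}\sum_i\vphi_i^\zeta c_i=\Jc(\zeta)\frac{z^2}{\zeta^2}+(z-\zeta)\sum_{i\ge2}\pi_iw_i .
\end{equation}

\begin{lem}\label{lem:J}
As $\zeta\downarrow1$, with $I=I(\zeta)$,
\[
 \log\Jc(\zeta)\sim\log\min_ie_i(\zeta)\sim-\frac{\gamma q}{1-\gamma}I^{1-\gamma},\qquad \frac{\Jc'(\zeta)}{\Jc(\zeta)}\sim\sum_{i\ge1}(1-\vphi_i^\zeta)\sim I .
\]
\end{lem}

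\begin{proof}
Put $x=i/I$. By \eqref{Q}, uniformly in $i$,
\[
 -\log e_i=qI^{1-\gamma}\Big[\frac{x^{1-\gamma}}{1-\gamma}-x+o(1+x)\Big].
\]
The function $x^{1-\gamma}/(1-\gamma)-x$ has its strict maximum $\gamma/(1-\gamma)$ at $x=1$, and is below $-x/2$ for large $x$. Laplace's method gives the first assertion, and also $\sum i\pi_i\sim I$. It remains to note that $\zeta\Jc'/\Jc=\sum(i+1)\pi_i$ and $\sum(1-\vphi_i^\zeta)=\sum i\pi_i$.
\end{proof}

Once $z$ is given, the clusters evolve independently. Let $X$ be the birth and death chain that jumps from $i\ge2$ to $i+1$ at rate $a_iz(t)$ and to $i-1$ at rate $b_i$, and is absorbed at $1$. Let $\Lc$ be its generator and $\Pb_{s,i}$ its law when it starts from $i$ at time $s$. We put $X_t=0$ before the starting time, and call the cluster \emph{alive} when $X_t\ge2$. Define
\[
 \Pi=\sum_{i\ge2}c_i(0)\,\Pb_{0,i}+\int_0^\infty z(s)^2\,\Pb_{s,2}\,ds,\qquad \Sc=\{X\text{ is never absorbed}\},\qquad N=\Pi(\Sc).
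\]
Thus $N$ is the concentration of permanent clusters. Growth is conveniently measured by $r_i=\sum_{j<i}j^{-\alpha}=p\,i^{1-\alpha}+O(1)$, also written $r(i)$. It satisfies
\begin{equation}\label{Lr}
 u-qi^{-\gamma}-C/i\le\Lc r_i\le u-qi^{-\gamma},\qquad i\ge2 .
\end{equation}

\begin{propo}\label{prop:rep}
We have $c_i(t)=\Pi(X_t=i)$ for $i\ge2$. If $z$ is bounded, then $X_t\to\infty$ almost everywhere on $\Sc$. If $\zeta>1$ and $z\le\zeta$ on $[s,\infty)$, then $\Pb_{s,i}(\Sc)\le\vphi_i^\zeta$, and in particular $z(s)^2\Pb_{s,2}(\Sc)\le\Jc(\zeta)$.
\end{propo}

\begin{proof}
The sequence $a_i\Pi(X_t=i)$ solves \eqref{wdot} with the same data as $w$, and the first moment of $X_t$ is locally bounded. The comparison principle gives the identity. If $z$ is bounded, each visit to a given finite set of sizes is followed by absorption within unit time with a probability bounded from below. Hence $X_t\to\infty$ on $\Sc$. Finally, $\Lc\vphi_i^\zeta=a_i(z-\zeta)\pi_i\le0$. So $\vphi^\zeta(X_t)$ is a supermartingale, and it tends to $1$ on $\Sc$.
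\end{proof}

The burst will be described by the following equation. It is familiar in the kinetic theory of condensation, notably from the work of Kuni and his school \cite{Kuni}.

\begin{lem}\label{lem:v}
The equation
\begin{equation}\label{Kuni}
 v(\xi)+\int_{-\infty}^\xi(\xi-\xi')^pe^{v(\xi')}\,d\xi'=\xi
\end{equation}
has a unique continuous solution on $\Rb$, and on each half-line $(-\infty,a]$. The solution is concave, $v'(\xi)\to-\infty$ as $\xi\to\infty$, and $K_p:=\int_\Rb e^v$ is finite.
\end{lem}

\begin{proof}
The function $h=\xi-v$ must satisfy $h(\xi)=\int_{-\infty}^\xi(\xi-\xi')^pe^{\xi'-h(\xi')}d\xi'$, whence $0\le h\le\Gamma(p+1)e^\xi$. If $a$ is negative enough, the right-hand side is a contraction on the bounded non-negative continuous functions on $(-\infty,a]$. Beyond $a$ we have a Volterra equation whose nonlinearity is Lipschitz for $h\ge0$. The other claims follow from $v\le\xi$, from $v'=1-p\int_{-\infty}^\xi(\xi-\xi')^{p-1}e^{v(\xi')}d\xi'$ and from $p>1$.
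\end{proof}

In the limit of a weak source we start from an undersaturated equilibrium, possibly the empty one.

\begin{hyp}\label{H3}
We have $c_i(0)=Q_i\zeta_0^i$ with $0\le\zeta_0<1$.
\end{hyp}

\section{Main results}\label{sec:results}

The two critical exponents are
\[
 m_-=\frac1{1-\alpha+\gamma},\qquad m_+=\frac1{1-\alpha}=p .
\]
We first define the scales of the burst, under Assumption \ref{H3}. Let $T_*>0$ be given by $M(0)+\int_0^{T_*}R=\rho_s$, and let $S_*=\veps R(T_*)$. Define $z_*=1+u_*$ by
\begin{equation}\label{scales}
 \Jc(z_*)\,x_*=S_*,\qquad\text{where}\quad i_*=I(z_*),\quad\tau=\frac{\chi}{S_*i_*},\quad x_*=\Big(\frac{u_*\tau}p\Big)^p .
\end{equation}
There is exactly one solution, since the left-hand side increases from $0$ to $\infty$ with $u_*$. By Lemma \ref{lem:J}, as $\veps\to0$,
\begin{equation}\label{Nstar}
 i_*^{1-\gamma}\sim\frac{(p+1)(1-\gamma)}{\gamma q}\log\frac1\veps,\qquad N_*:=\Jc(z_*)\tau=\chi^{1-p}\Big(\frac{pS_*}q\Big)^pi_*^{\,p(\alpha+\gamma)} .
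\end{equation}
We also put $T_2=\exp\sqrt{\log(1/\veps)}$ and $t_2=T_2/\veps$. This is a time long after the burst.

\begin{thm}[The nucleation burst]\label{thm:burst}
Let Assumption \ref{H3} hold and $m<m_+$. There are times $t_*$, with $\veps t_*\to T_*$, such that as $\veps\to0$
\[
 i_*\big(z(t_*+\tau\xi)-z_*\big)\to v(\xi)\quad\text{locally uniformly on }\Rb,
\]
and, for all $\xi\in\Rb$ and $\psi\in C_c((0,\infty))$,
\[
 \frac1{N_*}\sum_i\psi\Big(\frac i{x_*}\Big)c_i(t_*+\tau\xi)\to\int_0^\infty\psi(x)f(\xi,x)\,dx,\qquad f(\xi,x)=\frac{e^{v(\xi-x^{1-\alpha})}}{p\,x^\alpha}.
\]
Moreover, $\sum_{i>i_*}c_i(t_2)\sim K_pN_*$.
\end{thm}

\begin{remk}
The limit solves an LS problem with an exponential boundary law,
\[
 \partial_\xi f+\partial_x(px^\alpha f)=0,\qquad\lim_{x\to0^+}px^\alpha f=e^{v(\xi)},\qquad v(\xi)+\int_0^\infty xf\,dx=\xi .
\]
Up to normalization, this is the formal limit model of \cite{NPSV} without removal.
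\end{remk}

The second theorem involves no small parameter and no preparation of the data. We state it for $\veps=1$, which is no restriction since $\veps$ can be absorbed in $R$.

\begin{thm}[Ripening, focusing or unlimited nucleation]\label{thm:tri}
Let $\veps=1$. Every solution behaves as follows when $t\to\infty$.
\begin{enumerate}
\item[(i)] If $1/(1+\gamma)<m<m_-$, then $N=0$ and $\sum_i|c_i(t)-Q_i|\to0$.
\item[(ii)] If $m_-\le m<m_+$, then $0<N<\infty$, $c_i(t)\to Q_i$ for each $i$, and
\[
 \sum_ic_i\,\delta_{i/M}\rightharpoonup n_s\delta_0+N\delta_{1/N},\qquad\sum_i\frac{ic_i}M\,\delta_{i/M}\rightharpoonup\delta_{1/N}
\]
against bounded continuous functions on $[0,\infty)$. If $m=m_-$, then also $N\le\sigma\,(m/(p\gamma q))^m$.
\item[(iii)] If $m\ge m_+$, then $\sum_{i\ge K}c_i(t)\to\infty$ for every $K$.
\end{enumerate}
\end{thm}

\begin{remk}
A constant source ($m=1$) falls in case (ii) if $\alpha\le\gamma$, and in case (i) otherwise. Diffusion-limited growth in three dimensions lies exactly at the endpoint $m=m_-$.
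\end{remk}

The last theorem connects the two limits. To leading order, the burst is the only one and all its nuclei are permanent.

\begin{thm}[The final number of clusters]\label{thm:number}
Let Assumption \ref{H3} hold and $m_-\le m<m_+$. As $\veps\to0$,
\[
 N\sim\int_0^\infty\Jc(z(t))\,dt\sim K_p\,\chi^{1-p}\Big(\frac{pS_*}q\Big)^p\Big(\frac{(p+1)(1-\gamma)}{\gamma q}\log\frac1\veps\Big)^{\frac{p(\alpha+\gamma)}{1-\gamma}} .
\]
\end{thm}

\section{The a priori estimates}\label{sec:est}

\subsection{Uniform bounds}

Put $W=T^{(m-1)_+}$.

\begin{lem}\label{lem:basic}
For $T\ge1$ we have $z^2+\sup_iw_i\lesssim W$. For $k<k'\le2$ and $\beta>0$,
\begin{equation}\label{interp}
 M_k\lesssim T^{3\beta}W+T^{-(k'-k)\beta}M_{k'} .
\end{equation}
Moreover, for each $\beta>0$ there is $\delta>0$ with the following property. If $T\ge2$ and $\min_{[t/2,t]}M_\alpha\ge T^\beta W$, then $|u(t)|\lesssim T^{-\delta}$.
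\end{lem}

\begin{proof}
When $u\ge q+z_2$, equation \eqref{zdot} gives $\dot z\le S-2z^2$. This bounds $z$. Comparison with a constant then bounds $w$. Splitting the sum at $i=T^\beta$ gives \eqref{interp}. Finally, \eqref{zdot} yields $\dot u=-uM_\alpha+qM_{\alpha-\gamma}+O(W)$. Under the last hypothesis, \eqref{interp} turns this into $\dot u=-M_\alpha(u+O(T^{-\delta}))$ on $[t/2,t]$, with $M_\alpha\ge1$. Hence $|u(t)|\lesssim We^{-t/2}+T^{-\delta}$.
\end{proof}

\subsection{A Lyapunov functional for the open system}

The source destroys the monotonicity of the free energy
\[
 H=\sum_i\Big(c_i\log\frac{c_i}{Q_i}-c_i+Q_i\Big)\ge0 .
\]
We restore it with the help of $Y=\sum_ic_i\sum_{j<i}j^{1-\alpha}$. The pairing of an energy with such a moment is borrowed from the coarsening bounds of \cite{KO,DP}. Set
\[
 \lambda=\frac mt,\qquad \ell=\max\{(1-\gamma)m,\,(2-\alpha)m-1\},\qquad F=T^{-\ell}(H+\lambda Y),\qquad\omega=\frac{M_{2-\alpha}}{tM}.
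\]
Note that $\ell>(m-1)_+$, that $\ell<m$ if $m<m_+$, and that $\ell=(2-\alpha)m-1$ if $m\ge m_-$. We also set
\[
 \hat\lambda=\frac12\Big(\lambda+\frac SM\Big),\quad\Lambda_i=\frac{zw_i+z_{i+1}w_{i+1}}2,\quad Z=\sum_ii^{2-2\alpha}\Lambda_i,\quad D=\sum_i\frac{(J_i-\hat\lambda i^{1-\alpha}\Lambda_i)^2}{\Lambda_i}.
\]
We have $\dot Y=\sum i^{1-\alpha}J_i$ and $i-1\le(i-1)^{1-\alpha}i^\alpha\le i$. Therefore
\begin{equation}\label{Ydot}
 0\le\dot Y-uM+qM_{1-\gamma}\le(1+q)M_0 .
\end{equation}

\begin{propo}\label{prop:lyap}
There are $T_0,\omega_0>0$, independent of $\veps$, such that for $T>T_0$
\begin{equation}\label{HE}
 H=\frac q{1-\gamma}M_{1-\gamma}+O\big(T^{-\delta}(M_{1-\gamma}+T^\ell)\big),\qquad \omega\lesssim T^{\ell-m}(1+F),
\end{equation}
and, in the sense of distributions,
\begin{align}
 t\dot F+tT^{-\ell}D&\le C(u_++T^{-\delta})(1+F),\label{L1}\\
 t\dot F&\le C(\omega+T^{-\delta})(1+F)\qquad\text{on the set }\{\omega<\omega_0\}.\label{L2}
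\end{align}
\end{propo}

\begin{proof}
We have $-i^{\beta_0}c_i-e^{-i^{\beta_0}}\le c_i\log c_i\le c_i\log(CW)$. By \eqref{Q}, $H$ differs from $qM_{1-\gamma}/(1-\gamma)$ by $O(1+M_{\beta_0}\log T)$. So \eqref{interp} gives the first part of \eqref{HE}. Since $M_{2-\alpha}=(2-\alpha)Y+O(M_{1-\alpha})$, it also gives
\begin{equation}\label{MY}
 \lambda\big|M_{2-\alpha}-(2-\alpha)Y\big|+\lambda M_{2-\alpha-\gamma}\lesssim T^{\ell-\delta}(1+F),\qquad M_{1-\gamma}\lesssim T^{-\delta}M .
\end{equation}
The bound on $\omega$ follows.

For $t>0$, the derivative of the sum of the first $K$ terms of $H$ is
\[
 S\log z-\sum_{i<K}J_i\log\frac{zw_i}{z_{i+1}w_{i+1}}-J_K\log\frac{c_K}{Q_K}-\log z\sum_{i\ge K}J_i .
\]
Locally in time $c_K=O(K^{-2})$, and $-J_K\log c_K\le zw_K|\log c_K|$ for large $K$. The last two terms are thus bounded above by a quantity that tends to $0$ locally uniformly. The logarithmic mean is at most the arithmetic mean, so we obtain $\dot H\le Su-\sum J_i^2/\Lambda_i$. Estimating $u$ by \eqref{Ydot},
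\begin{equation}\label{Gdot}
 \frac d{dt}(H+\lambda Y)\le\frac SMqM_{1-\gamma}-\frac{\lambda Y}t+\Theta,\qquad\Theta:=2\hat\lambda\dot Y-\sum_i\frac{J_i^2}{\Lambda_i}=\hat\lambda^2Z-D .
\end{equation}
Also $Z\le(1+u/2)M_{2-\alpha}+qM_{2-\alpha-\gamma}$. By \eqref{mass}, \eqref{HE} and \eqref{MY}, the right-hand side of \eqref{Gdot}, multiplied by $t$, is at most
\[
 (1-\gamma)mH+\big((2-\alpha)m-1\big)\lambda Y-tD+C(u_++T^{-\delta})T^\ell(1+F).
\]
The first two terms add up to at most $\ell(H+\lambda Y)$. This proves \eqref{L1}.

Let $C_1$ be large and $\omega_0=1/C_1$. At times when $u\le C_1(\omega+M_{1-\gamma}/M)$, the last bound is already the one needed for \eqref{L2}. At the other times with $\omega<\omega_0$, we have $\dot Y\ge uM/2>0$ by \eqref{Ydot}, and
\[
 \frac{\dot Y}Z\ge\frac{u}{2(1+q)(1+u)\,t\omega}\ge\frac{C_1}{4(1+q)t}\ge2\hat\lambda .
\]
By the Cauchy--Schwarz inequality, $\Theta\le\dot Y(2\hat\lambda-\dot Y/Z)\le0$. We may then drop $\Theta$ from \eqref{Gdot}, and \eqref{L2} follows.
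\end{proof}

\subsection{Estimates along the trajectories of clusters}

To use \eqref{L2} we need to know that $\omega$ becomes small. The reason is that a lasting supersaturation creates many large clusters.

\begin{lem}\label{lem:sun}
Let $\veps=1$. If $m<m_+$, then $\omega(t)\to0$. For any $m$, we have $\omega(t_n)\to0$ along every sequence $t_n\to\infty$ on which $\sum_{i\ge K}c_i$ is bounded for some $K$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1/2)$. Put $U_\eta(t)=\int_0^t(u-\eta(1+z))$ and $\Omega(t)=U_\eta(t)-\min_{[0,t]}U_\eta$. We claim that, for some $c_\eta>0$,
\begin{equation}\label{sun}
 \sum_{i:\,r_i\ge h}c_i(t)\ge c_\eta\,(\Omega(t)-h),\qquad h\ge1 .
\end{equation}
We use a rising sun argument. Let $\mathcal P$ be the set of $s\le t$ such that $U_\eta\ge U_\eta(s)$ on $[s,t]$ and $U_\eta(s)\le U_\eta(t)-h$. The last passage of $U_\eta$ at any level in $[U_\eta(t)-\Omega,U_\eta(t)-h]$ belongs to $\mathcal P$. Since $0\le\dot U_\eta\le z^2$ on $\mathcal P$, we get $\int_{\mathcal P}z^2\ge\Omega-h$. By Proposition \ref{prop:rep}, it suffices to show that $\Pb_{s,2}(r(X_t)\ge h)\ge c_\eta$ for $s\in\mathcal P$.

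By \eqref{Lr}, $e^{r_i}\Lc e^{-r_i}\le-u+Ci^{-\gamma}+C(1+z)i^{-\alpha}$. This is at most $-\dot U_\eta$ when $i$ exceeds some $i_0=i_0(\eta)\ge2$. Choose $i_1$ with $r_{i_1}\ge r_{i_0}+2$. Define $s_1$ by $\int_s^{s_1}(1+z)=1$. Then $s_1\le t$, $s_1-s\le1$ and $1/2\le\int_s^{s_1}z\le1$. Considering paths with upward jumps only, we see that $\Pb_{s,2}(X_{s_1}=i_1)$ is bounded below by a positive constant depending only on $\eta$. Starting from $(s_1,i_1)$, the process
\[
 \exp\big(U_\eta(s')-U_\eta(s)-r(X_{s'})+r_{i_0}\big),\qquad s_1\le s'\le t,
\]
stopped when $X$ hits $i_0$, is a supermartingale with initial value at most $1/e$. With probability at least $1/2$ it stays below $1$. On that event $i_0$ is not hit, and $r(X_t)\ge h$. This proves \eqref{sun}.

Taking $h=\Omega/2$ gives $\Omega\le C_\eta(1+M^{1/(p+1)})$, which is $o(t)$ if $m<m_+$. Taking $h=1+r_K$ bounds $\Omega(t_n)$ in the second case. Now $\int_s^tu\le2\Omega+4\eta t$ for all $s\le t$, and $M$ is increasing. So \eqref{Ydot} gives
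\[
 Y(t)\le Y(0)+M(t)(2\Omega+4\eta t)+(1+q)\int_0^tM_0 .
\]
By \eqref{interp}, $M_0=o(M)$. Hence $\limsup\omega\le C\eta$ in both cases, with $C$ independent of $\eta$.
\end{proof}

The next bound does not depend on the function $z$. It expresses the instability of Ostwald ripening: near the size $i$, neighbouring trajectories separate at rate $k_i$ in the variable $r$. Let $\Kc_t=\int_0^tk_{X_s}\mathbf 1_{\{X_s\ge2\}}\,ds$.

\begin{lem}\label{lem:FK}
For $t\ge s$, $i\ge2$ and $x,h>0$,
\[
 \Pb_{s,i}\big(2\le X_t\le x,\ \Kc_t\ge h\big)\le p\,a_i\,x^{1-\alpha}e^{-h}.
\]
\end{lem}

\begin{proof}
The functions $g_j(t)=a_j\mathbb E_{s,i}[e^{\Kc_t};X_t=j]$, $j\ge2$, solve $\dot g_j=(\Bc g)_j+k_jg_j$ with $g_1=0$. By \eqref{wdot}, this operator annihilates constants. The comparison principle gives $g_j\le a_i$. Divide by $a_j$, sum over $j\le x$ and apply Markov's inequality.
\end{proof}

\section{Identification of the boundary term}\label{sec:boundary}

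This section proves Theorem \ref{thm:burst}. We suppose that its hypotheses hold and that $\veps$ is small. The quantities $i_*$, $1/u_*$ and $T_2$ are $\Ot(1)$. So are $M$, $S/\veps$ and $\veps/S$ on $[0,t_2]$. Put
\[
 V=1+\max v_+,\qquad\bar z=z_*+\frac V{i_*},\qquad L=\lfloor I(\bar z)\rfloor-1,\qquad\rho_L(\zeta)=\sum_{i\le L}iQ_i\zeta^i .
\]
Then $z_{L+2}<\bar z\le z_{L+1}$. Since $u_*i_*\to\infty$, we have $L\sim i_*$. By Lemma \ref{lem:J}, $\Jc(\bar z)$ and $e_L(\bar z)$ are $\Ot(\veps^{p+1})$. By \eqref{Q}, $\sum i^2Q_iz_i^i<\infty$, so dominated convergence gives
\begin{equation}\label{rhoL}
 \rho_L(1)\to\rho_s,\qquad\rho_L'\to\chi\quad\text{uniformly on }[1,\bar z].
\end{equation}
Let $\bar t$ be the first time in $[0,t_2]$ at which $z=\bar z$, or $t_2$ if there is none. Let $t_1$ be the first time in $[0,\bar t]$ at which $u=2\veps^{\gamma/4}$, or $\bar t$ if there is none.

\subsection{Quasi steady state of the subcritical clusters}

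\begin{lem}\label{lem:qssa}
On any interval $[0,t]$ on which $z\le\bar z$,
\begin{equation}\label{B0}
 w_i\le e_i(\bar z)\quad(i\le L),\qquad \sup_{i\ge L}w_i=\Ot(\veps^{p+1}).
\end{equation}
On $[0,\bar t]$ we have in addition
\begin{gather}
 \sum_{i>L}i^kc_i=\Ot(\veps^{p(1-k)}),\qquad\alpha-1\le k\le1,\label{B1}\\
 \sum_{i\le L}ic_i=\rho_L(z)+\Ot(\veps),\qquad|z(t')-z(t)|=\Ot(\veps)(1+|t'-t|),\label{B2}
\end{gather}
and $u\ge\veps^{\gamma/4}$ on $(t_1,\bar t]$.
\end{lem}

\begin{proof}
The sequence $\bar e_i=e_{\min(i,L+1)}(\bar z)$ is non-increasing and dominates $w(0)$. Its fluxes $\bar J_i=\bar z\bar e_i-z_{i+1}\bar e_{i+1}$ vanish for $i\le L$, and are positive and increasing afterwards. If $z\le\bar z$, then $(\Bc\bar e)_i\le a_i(\bar J_{i-1}-\bar J_i)\le0$. Comparison gives \eqref{B0}. For \eqref{B1}, use \eqref{B0} when $i\le\veps^{-p}$ and the total mass when $i>\veps^{-p}$.

Define $\zeta(t)$ by $\rho_L(\zeta)=\sum_{i\le L}ic_i$. By \eqref{B0}, $\zeta\le\bar z$. By \eqref{BD}, \eqref{B0} and \eqref{B1},
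\begin{equation}\label{zeta}
 \rho_L'(\zeta)\dot\zeta=S-\sum_{i\ge L}J_i-LJ_L=S-u\sum_{i>L}w_i+\Ot(\veps^{1+p\gamma})=\Ot(\veps).
\end{equation}
Let $d_i=c_i-Q_i\zeta^i$ for $i\le L$, and $\|d\|=\sum_{i\le L}i|d_i|$. Then $d(0)=0$ and $\sum id_i=0$. For $i<L$,
\[
 J_i=a_izd_i+e_i(\zeta)d_1-b_{i+1}d_{i+1}.
\]
Hence $\dot d=G(t)d+\mathsf f$, where the matrix $G$ collects the fluxes $J_1,\dots,J_{L-1}$, and
\[
 \|\mathsf f\|\le\Big|S-\sum_{i\ge L}J_i\Big|+L|J_L|+\rho_L'(\zeta)|\dot\zeta|=\Ot(\veps).
\]
Conservation of mass gives $\sum_iiG_{ij}=0$. The off-diagonal entries of the rows $i\ge2$ are non-negative, because $e_i(\zeta)$ is non-increasing for $i\le L$. In the first row, since all sizes are subcritical,
\[
 G_{1j}\ge b_j-a_jz\ge\kappa_L:=z_L-z_{L+1},\qquad2\le j\le L .
\]
We can therefore apply Doeblin's argument:
\[
 \sum_{i,j}i\sgn(d_i)G_{ij}d_j=-\sum_{i\ne j}iG_{ij}\big(|d_j|-\sgn(d_i)d_j\big)\le-\frac{\kappa_L}L\sum_jj\big(|d_j|-\sgn(d_1)d_j\big)=-\frac{\kappa_L}L\|d\| .
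\]
As $L/\kappa_L=\Ot(1)$, we obtain $|z-\zeta|\le\|d\|=\Ot(\veps)$. Since $1\le\rho_L'\lesssim1$ on $[0,\bar z]$, this and \eqref{zeta} give \eqref{B2}. Finally, \eqref{zeta} and \eqref{B1} show that $\dot\zeta>0$ whenever $u\le3\veps^{\gamma/4}$. So $\zeta\ge\zeta(t_1)$ on $(t_1,\bar t]$, which proves the last claim.
\end{proof}

\subsection{The nucleation law}

We now show that the large clusters are created at rate $\Jc(z)$ and transported with velocity $u$ in the variable $r$. The relative error is a power of $\veps$. Let $\beta=\min(1,p-1)$, and for $\psi\in C^1(\Rb)$ put
\[
 \|\psi\|_*=|\psi(0)|+\sup_{x\in\Rb,\ 0<|h|\le1}\frac{|\psi'(x)|+|h|^{-\beta}|\psi'(x+h)-\psi'(x)|}{(1+|x|)^p}.
\]

\begin{propo}\label{prop:law}
For $t\le\bar t$,
\[
 \sum_{i>L}\psi(\veps p\,i^{1-\alpha})\,c_i(t)=\int_{t_1\wedge t}^t\psi\big(\veps(U(t)-U(s))\big)\,\Jc(z(s))\,ds+O\big(\veps^{p+\delta}\|\psi\|_*\big).
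\]
\end{propo}

\begin{proof}
We first treat $n_L=\sum_{i>L}c_i$. Let $1+\veps^{\gamma/4}\le\zeta\le\bar z$, so that $I(\zeta)\lesssim\veps^{-1/4}$. For $i\le L$ we have $\vphi_i^\zeta\le\vphi_i^{\bar z}\le L\Jc(\bar z)/e_i(\bar z)$. By \eqref{B0} and Lemma \ref{lem:J},
\begin{equation}\label{phiN}
 \Big|\sum_i\vphi_i^\zeta c_i-n_L\Big|\le L^2\Jc(\bar z)+\sup_{i>L}c_i\sum_i(1-\vphi_i^\zeta)=\Ot(\veps^{p+3/4}).
\end{equation}
By \eqref{commit}, the derivative of $\sum\vphi_i^\zeta c_i$ is at most $\Jc(\zeta)$ when $z\le\zeta$, and at least $\Jc(\zeta)$ when $z\ge\zeta$.

On $[0,t_1]$ take $\zeta=1+2\veps^{\gamma/4}$. Both $\Jc(\zeta)$ and $n_L(0)$ are smaller than any power of $\veps$, so $n_L=\Ot(\veps^{p+3/4})$ there. Cut $[t_1,t]$ into $\Ot(\veps^{-1/2})$ intervals of length at most $\veps^{-1/2}$. On each of them take for $\zeta$ the minimum and then the maximum of $z$. By \eqref{B2} and Lemma \ref{lem:J}, the two values of $\Jc$ differ by $\veps^{-1/4}\Jc(\bar z)\Ot(\veps^{1/2})=\Ot(\veps^{p+5/4})$. Each interval thus contributes an error $\Ot(\veps^{p+3/4})$. Since $\dot n_L=J_L$, we obtain
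\begin{equation}\label{flux}
 \int_0^tJ_L\,ds=\int_{t_1\wedge t}^t\Jc(z)\,ds+\Ot(\veps^{p+1/4}),\qquad t\le\bar t .
\end{equation}

Now let $\|\psi\|_*\le1$, fix $t$, and put $\psi_i(s)=\psi(\veps(r_i+U(t)-U(s)))$. As $\veps U=\Ot(1)$, Taylor's formula and \eqref{Lr} give
\[
 |(\partial_s+\Lc)\psi_i|\le\Ot(\veps)\,(1+\veps^pi)\,(i^{-\gamma}+\veps^\beta).
\]
We use $i^{-\gamma}\le i^{-\min(\gamma,1-\alpha)}$ together with \eqref{B0} and \eqref{B1}, and find
\begin{align*}
 \frac d{ds}\sum_{i>L}\psi_ic_i&=\psi_{L+1}J_L+z_{L+1}w_{L+1}(\psi_{L+1}-\psi_L)+\sum_{i>L}c_i(\partial_s+\Lc)\psi_i\\
 &=\psi\big(\veps(U(t)-U(s))\big)J_L+O(\veps^{p+1+\delta}).
\end{align*}
Integrate over $[0,t]$. The initial term is negligible by Assumption \ref{H3}. The factor in front of $J_L$ has supremum and total variation $\Ot(1)$. Integration by parts and \eqref{flux} therefore allow us to replace $J_L$ by $\Jc(z)\mathbf 1_{\{s>t_1\}}$. Finally, replacing $r_i$ by $p\,i^{1-\alpha}$ costs $\Ot(\veps^{p+1})$.
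\end{proof}

For $t_1\le s\le t\le\bar t$, let $x(t,s)=((U(t)-U(s))/p)^p$. This is the size at time $t$ of a nucleus born at time $s$. It increases with $t$ and decreases with $s$. The choices $\psi=1$, $x_+^p$ and $x_+^{p+1}$ give
\begin{equation}\label{mom}
 \sum_{i>L}i^kc_i(t)=\int_{t_1\wedge t}^tx(t,s)^k\Jc(z(s))\,ds+O(\veps^{p(1-k)+\delta}),\qquad k\in\{0,1,2-\alpha\}.
\end{equation}
With \eqref{B2}, this yields a closed equation for $z$ on $[0,\bar t]$:
\begin{equation}\label{closed}
 \Phi(t):=M(t)-\int_{t_1\wedge t}^tx(t,s)\Jc(z(s))\,ds=\rho_L(z(t))+O(\veps^\delta).
\end{equation}

\subsection{Proof of Theorem \ref{thm:burst} -- The burst}

By \eqref{closed}, $M(t_1)$ is bounded. Hence $t_1<\bar t$, and then $\veps t_1\to T_*$ by \eqref{rhoL}. Define $t_*$ by $M(t_*)=\rho_L(z_*)$. Then $\veps t_*\to T_*$ and $t_*-t_1\asymp u_*/\veps$.

Write $t=t_*+\tau\xi$, $s=t_*+\tau\xi'$ and $v_\veps(\xi)=i_*(z(t)-z_*)$. Let $\xi_1$ and $\bar\xi$ correspond to $t_1$ and $\bar t$; note that $\xi_1\to-\infty$. Subtract $M(t_*)$ from \eqref{closed} and divide by $S_*\tau=\chi/i_*=N_*x_*$. For any fixed $\Xi$, uniformly for $\xi_1\le\xi\le\min(\Xi,\bar\xi)$,
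\begin{equation}\label{veps}
 (1+o(1))\,v_\veps(\xi)+\int_{\xi_1}^\xi\frac{x(t,s)}{x_*}\,\frac{\Jc(z(s))}{\Jc(z_*)}\,d\xi'=(1+o(1))\,\xi+o(1).
\end{equation}
The integral is non-negative, so $v_\veps\le(1+\xi)/2$ for $\xi\le0$. In particular $\bar\xi>0$. By Lemma \ref{lem:J} and $v_\veps\le V$, we have $\Jc(z)/\Jc(z_*)\lesssim e^{v_\veps/2}$. The integrand in \eqref{veps} is thus bounded by $C(\xi-\xi')^pe^{\min(\xi',0)/4}$, and it follows that $v_\veps$ is locally bounded.

Consequently $u/u_*\to1$ and $\Jc(z)/\Jc(z_*)=(1+o(1))e^{v_\veps}$, locally uniformly in $\xi\le\bar\xi$. Equation \eqref{veps} becomes
\[
 v_\veps(\xi)+\int_{\xi_1}^\xi(\xi-\xi')^pe^{v_\veps(\xi')}\,d\xi'=\xi+o(1),
\]
again locally uniformly. These integrals are equicontinuous on compact sets. By compactness, dominated convergence and the uniqueness in Lemma \ref{lem:v}, $v_\veps-v\to0$ locally uniformly in $\xi\le\bar\xi$. If $\bar\xi$ stayed bounded along a subsequence, we would have $v_\veps(\bar\xi)=V\ge1+\max v$, which is impossible. So $\bar\xi\to\infty$, and the first assertion is proved.

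For $\psi\in C_c^2((0,\infty))$, apply Proposition \ref{prop:law} to $x\mapsto\psi((x_+/(\veps u_*\tau))^p)$, whose norm is $\Ot(1)$. Since $N_*\gtrsim\veps^p$, we get
\[
 \frac1{N_*}\sum_i\psi(i/x_*)c_i\to\int_{-\infty}^\xi\psi\big((\xi-\xi')^p\big)e^{v(\xi')}d\xi'=\int_0^\infty\psi f\,dx .
\]
By \eqref{mom}, $n_L/N_*$ is bounded at this time, so the limit extends to continuous $\psi$.

\subsection{Proof of Theorem \ref{thm:burst} -- The end of the burst}

The next lemma completes the proof, since the sizes between $L$ and $i_*$ are negligible by \eqref{B0}.

\begin{lem}\label{lem:end}
Fix $\eta\in(0,1/4)$. For small $\veps$ we have $\bar t=t_2$, and $u<2\eta u_*$ on $[t_2/2,t_2]$. Moreover,
\[
 n_L(t_2)\sim\int_0^{t_2}\Jc(z)\,dt\sim K_pN_*,\qquad M_{2-\alpha}(t_2)\sim(K_pN_*)^{\alpha-1}M(t_2)^{2-\alpha}.
\]
\end{lem}

\begin{proof}
On $(t_1,\bar t]$ we have $\dot\Phi=S-uA$, where $A(t)=\int_{t_1}^tx(t,s)^\alpha\Jc(z(s))\,ds$ is non-decreasing. We claim that, if $\xi_0$ is large and $t_0=t_*+\tau\xi_0$, then for small $\veps$
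\begin{equation}\label{sink}
 \eta u_*A\ge S+S_*\qquad\text{on }[t_0,\bar t].
\end{equation}
By the previous subsection, $u_*A(t_0)/S_*\to1-v'(\xi_0)$, which can be made arbitrarily large. As long as $M\le3\rho_s$ we have $S\lesssim S_*$, so \eqref{sink} holds there.

Suppose that $M\ge3\rho_s$, and let $\bar x=x(t,t_1)$. The integral in \eqref{closed} is then at least $M/2$, so $A\ge M\bar x^{\alpha-1}/2$. There are two cases.
\begin{itemize}
\item If $U(t)-U(t_1)\le2(U(t_*)-U(t_1))$, then $\bar x^{1-\alpha}\lesssim u_*^2/\veps$, and $A\gtrsim\veps M/u_*^2$.
\item Otherwise $x(t,s)\ge2^{-p}\bar x$ for $s\le t_*$, so that $A\gtrsim N_*\bar x^\alpha$. Combining the two lower bounds gives $A\gtrsim N_*^{1-\alpha}M^\alpha$.
\end{itemize}
By \eqref{Nstar} and $m-1<\alpha m$,
\begin{equation}\label{margin}
 u_*N_*^{1-\alpha}\asymp\veps\,i_*^\alpha,\qquad S+S_*\lesssim\veps M^\alpha\quad(t\ge t_*).
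\end{equation}
In both cases, then, $u_*A/(S+S_*)\to\infty$. This proves \eqref{sink}.

Thus $\dot\Phi\le-S_*$ whenever $u\ge\eta u_*$. By \eqref{closed} and \eqref{rhoL},
\[
 u(t)\le\max\Big\{u(t_0)-\frac{\xi-\xi_0}{2i_*},\ \eta u_*\Big\}+O(\veps^\delta),\qquad t_0\le t\le\bar t .
\]
Hence $\bar t=t_2$, and $u<2\eta u_*$ on $[t_2/2,t_2]$. For $\Xi\ge\xi_0$ the same bound gives
\[
 \int_{t_*+\tau\Xi}^{t_2}\Jc(z)\,dt\lesssim N_*e^{-(\Xi-\xi_0)/4}+t_2\,\Jc(1+2\eta u_*).
\]
The last term is $o(N_*)$, because by Lemma \ref{lem:J}
\begin{equation}\label{Jeta}
 \Jc(1+2\eta u_*)=\veps^{(p+1)(2\eta)^{-(1-\gamma)/\gamma}+o(1)}.
\end{equation}
So $\int_0^{t_2}\Jc(z)\sim K_pN_*$, and all but an arbitrarily small fraction of this integral comes from a bounded range of $\xi$.

Let now $\bar x=x(t_2,t_1)$. By \eqref{closed}, $\bar x\gtrsim M(t_2)/N_*$. Since $M(t_2)$ exceeds every power of $i_*$, we get $\veps\bar x^{1-\alpha}\to\infty$. Hence $x(t_2,s)\sim\bar x$ on bounded ranges of $\xi'$, while $x(t_2,s)\le\bar x$ for all $s$. By \eqref{mom},
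\[
 \sum_{i>L}i^kc_i(t_2)\sim K_pN_*\bar x^k,\qquad k\in\{0,1,2-\alpha\}.
\]
The sizes $i\le L$ contribute only $O(1)$ to $M$ and to $M_{2-\alpha}$, and the lemma follows.
\end{proof}

\section{Extension to large times}\label{sec:large}

We take $\veps=1$ until Subsection \ref{sub:number}.

\subsection{The permanent clusters}

\begin{lem}\label{lem:perm}
Let $1/(1+\gamma)<m<m_+$. Then $|u|\lesssim t^{-\delta}$, $F$ has a finite limit, $\int^\infty t^{-\ell}D\,dt<\infty$, and $N<\infty$. As $t\to\infty$,
\begin{gather}
 \sum_{i\ge1}\big|c_i(t)-Q_i-\Pi(\Sc,X_t=i)\big|\to0,\label{dec}\\
 \Pi(\Sc,\ \Kc_t\ge h\log t)\to0\qquad\text{for every }h>(1-\alpha)m .\label{star}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{lem:sun} and \eqref{L2} give $\log(1+F)=o(\log t)$. Then $\omega\lesssim t^{-\delta}$ by \eqref{HE}, and a second use of \eqref{L2} shows that $F$ is bounded. Hence
\[
 M_\alpha\ge M^2/M_{2-\alpha}\gtrsim t^{2m-1-\ell}.
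\]
The exponent equals $\min\{(1+\gamma)m-1,\alpha m\}$, which exceeds $(m-1)_+$. Lemma \ref{lem:basic} gives $|u|\lesssim t^{-\delta}$, and \eqref{L1} gives the claims on $F$ and $D$. Since $\Jc(1+Cs^{-\delta})$ is integrable at infinity, Proposition \ref{prop:rep} shows that $N<\infty$.

To prove \eqref{dec}, let $\widetilde X$ be the time-homogeneous chain started at $2$, with upward rates $a_i(1+qi^{-\gamma}/2)$ and downward rates $b_i$. By the standard formulas for birth and death chains, its mean absorption time is finite, and it reaches the size $K$ with probability $O(\exp(-cK^{1-\gamma}))$. For large $s$, a cluster born at time $s$ can be coupled to stay below $\widetilde X$ until $\widetilde X$ reaches $s^\delta$. So
\[
 \Pb_{s,2}(X_{s+h}\ge2)\le\Pb(\widetilde X_h\ge2)+Ce^{-s^\delta},
\]
where the first term is integrable in $h$ and the second in $s$. Take $s_0$ and $h$ large, and divide the clusters alive at time $t$ according to their time of birth.
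\begin{itemize}
\item Among those born before $s_0$, the ones outside $\Sc$ have a measure that tends to $0$.
\item Those born in $[s_0,t-h]$ have a small measure, uniformly in $t$. The part of $\Sc$ born after $s_0$ also has a small measure.
\item Since $z\to1$, the size distribution of those born in $[t-h,t]$ converges in $\ell^1$. Its limit is given by the mean occupation times, up to time $h$, of the chain with $z\equiv1$ started at $2$. That chain is absorbed almost surely, so these times increase to $(Q_i)_{i\ge2}$ as $h\to\infty$.
\end{itemize}
This proves \eqref{dec}.

For \eqref{star}, choose $m'$ with $m<m'<ph$. Then $\Pi(X_t>t^{m'})\le Mt^{-m'}\to0$. For each starting point, Lemma \ref{lem:FK} gives $\Pb_{s,i}(2\le X_t\le t^{m'},\ \Kc_t\ge h\log t)\to0$. As $\Pi(\Sc)<\infty$, dominated convergence applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tri} -- Outside the focusing interval}

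Let $1/(1+\gamma)<m<m'<m_-$. By Markov's inequality, $\int_0^tX_s\,ds\le t^{1+m'}$ on $\Sc$, outside a set whose measure tends to $0$. Since $k_i\asymp i^{-1/m_-}$, Jensen's inequality then gives $\Kc_t\gtrsim t^{1-m'/m_-}$ for the clusters born before $t/2$. This is compatible with \eqref{star} only if $N=0$. Now \eqref{dec} gives (i).

Let $m\ge m_+$, and suppose that $\sum_{i\ge K}c_i$ is bounded along a sequence $t_n\to\infty$. The sizes $i<K$ carry a mass $O(W)=o(M)$. By H\"older's inequality, $M^{2-\alpha}\lesssim M_{2-\alpha}=\omega tM$ along the sequence. Lemma \ref{lem:sun} then gives $M(t_n)^{1-\alpha}=o(t_n)$, which contradicts $m\ge m_+$. This proves (iii).

\subsection{Proof of Theorem \ref{thm:tri} -- Size focusing}

Let $m_-\le m<m_+$. Put $\mu_t=\sum_ic_i\delta_{i/M}$, and let $\nu_t$ be the image of $\Pi|_{\Sc}$ under $X_t/M(t)$. Its total mass is $N$. By \eqref{dec}, $M_0$ is bounded and $\mu_t-\nu_t\rightharpoonup n_s\delta_0$. Since $F$ is bounded, so is $\int y^{2-\alpha}d\mu_t$. As $\int y\,d\mu_t=1$, the family $\nu_t$ is tight, and each of its limit points $\nu$ satisfies
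\begin{equation}\label{constraints}
 \nu([0,\infty))=N,\qquad\int y\,d\nu=1 .
\end{equation}
In particular $N>0$. To prove the convergence in (ii), it is enough to show that each limit point is a single atom.

\subsubsection{The case $m>m_-$}

For $0\le\beta\le1/m_-$, H\"older's inequality gives
\[
 \int_0^tX_s^{-\beta}\mathbf 1_{\{X_s\ge2\}}\,ds\lesssim t^{1-\beta m_-}\Kc_t^{\,\beta m_-}.
\]
By \eqref{star}, we may restrict to paths in $\Sc$ with $\Kc_t\le m\log t$. By \eqref{Lr}, for such a path born at time $s$,
\[
 r(X_t)=r(X_s)+U(t)-U(s)+O\Big(\int_s^tX^{-\gamma}\Big)+\mathcal M_t .
\]
Here $\mathcal M$ is a martingale whose predictable bracket is $O(\int_s^tX^{-\alpha})$. The choice $\beta=\gamma$ bounds the error term by $Ct^{(1-\alpha)m_-}\log t$. The choice $\beta=(\alpha+\gamma-1)_+\le\alpha$ bounds the bracket by $Ct^{2(1-\alpha)m_-}\log t$. Using $\Pb(|\mathcal M_t|\ge a,\ \langle\mathcal M\rangle_t\le b)\le b/a^2$ and $m>m_-$, we find that
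\[
 (X_t/M)^{1-\alpha}-U(t)/(pM^{1-\alpha})\to0\qquad\text{in measure on }\Sc .
\]
The second term does not depend on the path. So every limit point of $\nu_t$ is a single atom.

\subsubsection{The case $m=m_-$}

Now $M^{1-\alpha+\gamma}\asymp t$, so that surface tension and the source have the same strength. Put $\kappa=m\sigma^{1/m}=\lim\lambda M^{1/m}$ and
\[
 \theta=uM^\gamma,\qquad g(y)=qy^{-\gamma}+\kappa y^{1-\alpha},\qquad E=\frac{M_{1-\gamma}}{M^{1-\gamma}},\qquad\Yc=\frac Y{M^{2-\alpha}},\qquad \Delta=M^{2\gamma-\alpha}D .
\]
The function $g$ decreases on $(0,y_c]$ and increases on $[y_c,\infty)$, where $y_c=(p\gamma q/m)^m/\sigma$. By Lemma \ref{lem:perm} and \eqref{HE}, there is $F_\infty$ such that
\begin{equation}\label{energy}
 \frac{qE}{1-\gamma}+\kappa\Yc\to F_\infty,\qquad\int^\infty \Delta(t)\,\frac{dt}t<\infty .
\end{equation}

\smallskip\noindent\emph{Step 1: consequences of the dissipation.}
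By the Cauchy--Schwarz inequality, $|\dot Y-\hat\lambda Z|\le\sqrt{DZ}\lesssim M^{1-\gamma}\sqrt \Delta$. Also $Z=(2-\alpha)Y+o(M^{2-\alpha})$. With \eqref{Ydot} this gives
\begin{equation}\label{E2}
 t\dot\Yc=O(\sqrt \Delta)+o(1),\qquad\theta=qE+(2-\alpha)\kappa\Yc+O(\sqrt \Delta)+o(1).
\end{equation}
Let $\psi$ be Lipschitz, vanish near $0$, and satisfy $|\psi(y)|\lesssim y^{1-\alpha}$. Put $\psi_i=\psi(i/M)$. In the same way, $|\sum\psi_i(J_i-\hat\lambda i^{1-\alpha}\Lambda_i)|\lesssim M^{\alpha-\gamma}\sqrt \Delta$. Summation by parts gives
\[
 \sum_i\psi_iJ_i=\sum_i\psi_i(z-z_i)w_i+O(M^{\alpha-1}),\qquad\hat\lambda\sum_i\psi_ii^{1-\alpha}\Lambda_i=M^{\alpha-\gamma}\Big(\kappa\int y\psi\,d\mu_t+o(1)\Big).
\]
Therefore
\begin{equation}\label{E1}
 \int y^\alpha\psi(y)\big(\theta-g(y)\big)\,d\mu_t=O(\sqrt \Delta)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the limit states.}
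Let $\Pi^t$ be the restriction of $\Pi$ to the clusters alive at time $t$. By \eqref{Lr}, \eqref{energy} and \eqref{E2},
\[
 q\int_t^{2t}\Pi^t\big[X_s^{-\gamma};X_s\ge2\big]\,ds\le\sum_ir_ic_i(t)+M_0(t)\int_t^{2t}u_+\lesssim tM^{-\gamma}.
\]
Let $t_n\to\infty$. We can thus choose $s_n\in[t_n,2t_n]$ such that $\Delta(s_n)\to0$ and $\Pi^{t_n}[(X_{s_n}/M)^{-\gamma};X_{s_n}\ge2]$ is bounded. Along a subsequence, $\theta(s_n)$ tends to some $\theta_*$ and $\nu_{s_n}\rightharpoonup\nu$. The bound on the negative moment gives $\nu(\{0\})=0$. By \eqref{E1}, $\nu$ is carried by the set $\{g=\theta_*\}$, which has at most two points.

Apply \eqref{E1} also to $y^{1-\alpha}$ multiplied by a cut-off at large $y$. This shows that $\int_{y>K}y^{2-\alpha}d\mu_{s_n}\to0$ for $K$ large. By \eqref{E2}, $\Yc(s_n)-\Yc(t_n)\to0$. Hence
\begin{equation}\label{limstate}
 \int\Big(\frac{qy^{1-\gamma}}{1-\gamma}+\frac{\kappa y^{2-\alpha}}{2-\alpha}\Big)d\nu=F_\infty,\qquad(2-\alpha)\Yc(t_n)\to\int y^{2-\alpha}d\nu .
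\end{equation}

\smallskip\noindent\emph{Step 3: convergence of $\Yc$.}
If $\theta_*=\min g$, then $\nu=N\delta_{y_c}$. For $\theta_*>\min g$, the two roots $y_-<y_c<y_+$ of $g=\theta_*$ are analytic functions of $\theta_*$. The constraints \eqref{constraints} determine the weights
\[
 n_+=\frac{1-Ny_-}{y_+-y_-},\qquad n_-=N-n_+ .
\]
With these weights, the first integral in \eqref{limstate} is an analytic function of $\theta_*\in(\min g,\infty)$. It tends to infinity with $\theta_*$, because $y_-\to0$, $y_+\to\infty$ and $n_+y_+\to1$. So it takes the value $F_\infty$ at most countably often, and only countably many measures $\nu$ can occur.

The limit points of the bounded continuous function $\Yc$ form an interval, and we have just shown that this interval is countable. Hence $\Yc$ converges. By \eqref{energy} so does $E$, and \eqref{E2} gives
\begin{equation}\label{thetalim}
 \theta=\theta_*+O(\sqrt \Delta)+o(1)\qquad\text{as }t\to\infty .
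\end{equation}

\smallskip\noindent\emph{Step 4: there is no atom below $y_c$.}
Suppose that $\nu$ has an atom at $y_-<y_c$. Take $y_-<y_1<y_2<y_c$, and a smooth non-decreasing $\psi$ equal to $0$ on $[0,y_1]$ and to $1$ on $[y_2,\infty)$. On $[y_1,y_2]$ we have $\theta_*-g\ge2c$ for some $c>0$, and $c-C\sqrt \Delta\ge-C'\Delta$. So, for large $t$ and $y=i/M$, \eqref{thetalim} gives
\[
 (\partial_t+\Lc)\,\psi(i/M)=M^{-1/m}\psi'(y)\,y^\alpha\big(\theta-g(y)+o(1)\big)+O(M^{\alpha-2})\ge-C\Big(\frac \Delta t+M^{\alpha-2}\Big).
\]
The right-hand side is integrable in time, by \eqref{energy} and because $(2-\alpha)m_->1$. By the submartingale convergence theorem, $\psi(X_t/M)$ converges almost everywhere. The integral of its limit over $\Sc$ is $\int\psi\,d\nu<N$. Hence, on a subset of $\Sc$ of positive measure, $X_t\le y_2M$ for all large $t$. On this subset
\[
 \liminf_{t\to\infty}\frac{\Kc_t}{\log t}\ge\gamma q(\sigma y_2)^{-1/m}>\gamma q(\sigma y_c)^{-1/m}=(1-\alpha)m,
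\]
which contradicts \eqref{star}.

We conclude that $\nu=N\delta_{1/N}$ with $1/N\ge y_c$. This is the bound on $N$ stated in (ii). Moreover $(2-\alpha)\Yc\to N^{\alpha-1}$. Every limit point $\nu'$ of $\nu_t$ therefore satisfies \eqref{constraints} and $\int y^{2-\alpha}d\nu'\le N^{\alpha-1}$. The equality case in Jensen's inequality gives $\nu'=N\delta_{1/N}$. This ends the proof of Theorem \ref{thm:tri}.

\subsection{Proof of Theorem \ref{thm:number} -- The final number of clusters}\label{sub:number}

We return to the setting of Section \ref{sec:boundary}, now with $m_-\le m<m_+$.

\subsubsection{The nuclei survive}

Put $F_\veps=m\sigma^{2-\alpha}\veps(K_pN_*)^{\alpha-1}/(2-\alpha)$. By \eqref{Nstar}, $F_\veps\asymp i_*^{-\alpha-\gamma}$. So $F_\veps\to0$, while $T_2^{-\delta}=o(F_\veps)$ for every $\delta>0$. By \eqref{B0} and \eqref{B1}, $M_{1-\gamma}(t_2)=O(1)$. Hence \eqref{HE} and Lemma \ref{lem:end} give $F(t_2)\sim F_\veps$.

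For $t\ge t_2$, as long as $F\le1$, we have $t\dot F\le CT^{-\delta}$ by \eqref{HE} and \eqref{L2}. Consequently $F\le(1+o(1))F_\veps$ on all of $[t_2,\infty)$. That is,
\begin{equation}\label{alltime}
 M_{2-\alpha}(t)\le(1+o(1))\,(K_pN_*)^{\alpha-1}M(t)^{2-\alpha}\qquad\text{uniformly in }t\ge t_2 .
\end{equation}
For fixed $\veps$, Theorem \ref{thm:tri}(ii) gives $\liminf_{t\to\infty}M_{2-\alpha}/M^{2-\alpha}\ge N^{\alpha-1}$. Therefore $N\ge(1-o(1))K_pN_*$.

\subsubsection{There is no second burst}

Fix $\eta\in(0,1/4)$ and put $\zeta=1+2\eta u_*$. We claim that $z<\zeta$ on $[t_2,\infty)$ for small $\veps$. Otherwise, let $t>t_2$ be the first time after $t_2$ at which $z=\zeta$. Then $\dot z(t)\ge0$. By Lemma \ref{lem:end}, \eqref{B0} holds up to time $t$, and $z\le\zeta$ on $[t_2/2,t]$.

On this time interval, $e_i(\zeta)+e_L(\bar z)+\bar z\,e^{-\kappa_L(s-t_2/2)}$ is a supersolution of \eqref{wdot} for $1<i<L$. It dominates $w_i(s)$ at $s=t_2/2$, at $i=1$ and at $i=L$. So
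\[
 w_i(t)\le e_i(\zeta)+\Ot(\veps^{p+1}),\qquad i\le L .
\]
In \eqref{zdot}, the coefficients of $w_2,\dots,w_L$ are positive, and
\[
 \sum_{i=2}^L(z_i-\zeta)e_i(\zeta)+z_2e_2(\zeta)-2\zeta^2=-\zeta e_L(\zeta)\le0 .
\]
With $L'=I(1+\eta u_*)=\Ot(1)$, we deduce that
\[
 \dot z(t)\le S+\Ot(\veps^{p+1})-\eta u_*\sum_{i>L'}w_i .
\]
The sizes $i\le L'$ carry a mass $O(1)$. By the Cauchy--Schwarz inequality and \eqref{alltime}, $\sum_{i>L'}w_i\gtrsim N_*^{1-\alpha}M^\alpha$. Then \eqref{margin} gives $\dot z(t)<0$, a contradiction. The claim is proved.

By \eqref{alltime} we also have $M_\alpha\gtrsim\veps T^{\alpha m}$ for $t\ge t_2$, and $\alpha m>(m-1)_+$. Lemma \ref{lem:basic} therefore provides $K\ge2$ and $\delta>0$, independent of $\eta$ and $\veps$, such that $u\le t^{-\delta}$ for $t\ge\veps^{-K}$. By \eqref{Jeta}, we can choose $\eta$ so small that
\[
 \veps^{-K}\Jc(\zeta)+\int_{\veps^{-K}}^\infty\Jc(1+t^{-\delta})\,dt=o(N_*).
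\]
This quantity bounds $\int_{t_2}^\infty\Jc(z)\,dt$. By Proposition \ref{prop:rep}, it also bounds the measure of the permanent clusters born after $t_2$. Those born earlier have measure at most $\sum_i\vphi_i^\zeta c_i(t_2)$. By \eqref{phiN} and Lemma \ref{lem:end}, this sum is $(1+o(1))K_pN_*$.

Hence $N\sim\int_0^\infty\Jc(z)\,dt\sim K_pN_*$, and \eqref{Nstar} gives the stated formula. \qed

\section{Discussion}\label{sec:disc}

In \cite{DHY}, the boundary condition for the LS equation is determined by the scaling imposed on the first reaction. Here no reaction rate is scaled. The system itself selects a critical size of order $(\log(1/\veps))^{1/(1-\gamma)}$, and the boundary flux is the stationary flux across the corresponding barrier. The subcritical clusters also store mass, and this is why $\chi$ appears in the final formula.

The two exponents have a simple interpretation. If $N$ clusters of equal size absorb the whole supply, then $u$ is of order $t^{(1-\alpha)m-1}$. This tends to zero, so that nucleation can stop, exactly when $m<m_+$. It is at least comparable with the Gibbs--Thomson term $t^{-\gamma m}$ exactly when $m\ge m_-$. Criteria of this type are known in the physical literature \cite{Dub}, and the arrest of ripening by a constant supply was predicted at the LS level in \cite{VPR}. Theorem \ref{thm:tri} shows that they govern all solutions of the discrete system, with nucleation and size fluctuations included. Theorem \ref{thm:number} shows that, for the rates \eqref{coef} and a weak source, the final number is not proportional to the supply rate, as it is in the model of \cite{Sugimoto}.

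Several questions are not settled here. In case (i) we do not identify a coarsening profile. The restriction $m>1/(1+\gamma)$ is used only to make $M_\alpha$ large, and we expect that it can be removed. The value $\alpha=0$ is excluded; a constant source then lies at the endpoint $m=m_+$. Finally, the asymptotics in Theorem \ref{thm:number} are in terms of $\log(1/\veps)$, so they should be approached slowly. For moderate $\veps$ one should use the closed equation \eqref{closed}, whose error is a power of $\veps$.

\end{document}
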